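# A transcendental critical manifold: the antiferromagnetic frontier of the triangular three-state Potts model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maillard's review of the work of F. Y. Wu asks whether the first-order frontier of the triangular three-state Potts model is algebraic or transcendental. We study this frontier for strongly anisotropic couplings. If the bond weights are $a,b,b$, we prove that for small $b$ there is a first-order transition at
$$a_c=\tfrac12-b-\frac{5E-K}{\pi}\,b^{3/2}+o(b^{3/2}),$$
where $K,E$ are the complete elliptic integrals of modulus $\sqrt8/3$. It follows that this line satisfies no polynomial equation with algebraic coefficients, and that the invariants of the inversion relations cannot describe it. With a three-spin interaction on every face, even polynomials with arbitrary real coefficients are excluded.

## 1. Introduction

Consider the three-state Potts model on the triangular lattice. Equal neighbours carry weights $x_1,x_2,x_3$ in the three directions, and a monochromatic up-pointing triangle carries a further weight $x$. The ferromagnetic frontier is described by the self-dual algebraic variety. The antiferromagnetic frontier is much less well understood.

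Schick and Griffiths [2] studied the antiferromagnetic ordering by renormalization. Enting and Wu [3] bounded the transition temperature by a Peierls argument, and their series indicated a first-order transition. Later numerical work [4] places the isotropic transition near $x_i=0.203$, off the algebraic variety of Martin and Maillard [5].

The closest earlier work is that of Park [6]. He showed that $x_2=x_3=0$ gives a six-vertex model with a KDP transition at $x_1=1/2$. His simulations showed a first-order line joining this point to the isotropic one.

Maillard [1, §§6.1–6.2] leaves open whether the first-order manifold is algebraic. He suggests seeking it in the form $F(\mathbf I_1,\mathbf I_2)=0$, where $\mathbf I_1,\mathbf I_2$ are invariants of the inversion relations. We compute the manifold near the KDP point precisely enough to show that it is transcendental and not of this form.

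### 1.1 The order of presentation

Section 2 states the expansion and deduces transcendence. Section 3 writes the transfer matrix as a weakly perturbed ferromagnetic chain. Section 4 finds its classical ground states, Section 5 computes their zero-point energies, and Section 6 proves coexistence.

Several tools are borrowed:

- the arrow representation [6, 7];
- the detectability argument [8];
- the quantum de Finetti theorem [9];
- localization in boxes and in particle number [10, 11];
- the passage from a Peierls estimate to a discontinuity [12].

## 2. Critical manifolds and critical varieties: the results

### 2.1 The frontier near the KDP point

Give weight $a$ to equal horizontal neighbours, $b$ to equal slanted neighbours, and $y=1+t/b$ to every monochromatic triangle. This is the anisotropic version of the model of [2, 3]. For $t=0$ it is the nearest-neighbour model, that is, the model of [1] with $(x_1,x_2,x_3,x)=(a,b,b,1)$.

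Let $f$ be the limiting logarithm of the partition function per site, and let $\rho_\pm$ be its one-sided derivatives in $\ln a$. In any periodic Gibbs state, the density of equal horizontal neighbours lies in $[\rho_-,\rho_+]$ [13]. Put
$$\theta=\frac2{2-t},\qquad \mu=\frac{2+t}{(2-t)^2},\qquad \nu=\frac9{2-t},$$
$$\gamma(t)=\frac1{2\pi}\int_0^\infty\Big[q^2+\mu+\nu-\sqrt{(q^2+2\mu)(q^2+2\nu)}\Big]dq. \tag{1}$$

**Theorem 1.** *There is $t_0>0$ with the following property. Fix $t\in[0,t_0]$ and let $a_c=\sup\{a:\rho_-(a)\le1/4\}$. As $b\to0$, we have $\rho_-(a_c)\to0$ and $\rho_+(a_c)\to1/2$, so the transition is of first order for all small $b$. Moreover*
$$a_c=\tfrac12-\theta b-\gamma(t)\,b^{3/2}+o(b^{3/2}). \tag{2}$$

For $t=0$, write $P=\sqrt{(q^2+1)(q^2+9)}$. Integrating the derivative of $q(P-q^2-5)$ gives
$$6\pi\gamma(0)=10\int_0^\infty\Big(1-\frac{q^2}P\Big)dq-18\int_0^\infty\frac{dq}P .$$
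The two integrals are $3E$ and $K/3$. Hence $\gamma(0)=(5E-K)/\pi\approx0.968$.

*Comment:* The three terms of (2) cross the line $a=b$ near $0.205$, close to the numerical isotropic value. The theorem does not control the error at such values of $b$.

### 2.2 Transcendence

**Theorem 2.**

1. *Let $t=0$. A nonzero polynomial with algebraic coefficients does not vanish at $(a_c(b),b)$ for any sufficiently small $b$. Consequently, in the model of [1], the set where $\partial f/\partial x_1$ jumps cannot be described by finitely many polynomial equations and inequalities with real algebraic coefficients.*
2. *If any function $F(\mathbf I_1,\mathbf I_2)$ vanishes along this line, it vanishes on a nonempty open subset of the hyperplane $x=1$.*
3. *The first-order surface of Theorem 1, in the variables $(a,b,y)$, lies in no real algebraic hypersurface.*

*Proof.* (1) Chudnovsky [14] proved that $\pi/\omega$ and $\eta/\omega$ are algebraically independent, where $\omega\neq0$ is a period and $\eta$ the associated quasi-period of an elliptic curve with algebraic invariants. In Legendre's form, $\pi/K$ and $E/K$ are algebraically independent. Thus $\gamma(0)$ is transcendental.

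For small $b$, the roots $a$ of the polynomial are given by finitely many Puiseux series with algebraic coefficients. By (2), none of them agrees with $a_c$ along a sequence $b\to0$.

By convexity, the section $x=1$, $x_2=x_3$ of the jump set is countable for each $b$, so it has empty interior. A description by equations and inequalities would therefore place it on an algebraic curve over the same field.

(2) For $x=1$ the invariants of [1] reduce to
$$\mathbf I_1=1,\qquad \mathbf I_2=\frac{(1+x_1+x_2+x_3-x_1x_2x_3)^3}{3^5\prod_i x_i(1+x_i)} .$$
For small $b$, $a_c$ is the unique solution of the closed condition $\rho_-\le1/4\le\rho_+$. It is bounded, and therefore continuous. Along the line $\mathbf I_2\to\infty$ as $b\to0$. Hence $F(1,I)=0$ for all large $I$.

(3) Substitute $y=1+t/b$ and $a=\frac12-\theta b-gb^{3/2}$ in a supposed equation. The result is a nonzero Laurent polynomial in $\sqrt b$ with coefficients in $\mathbb R(t)[g]$. By (2), its lowest coefficient vanishes at $g=\gamma(t)$ for all $t\in[0,t_0]$. So $\gamma(t)$ would be an algebraic function. However,
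$$\gamma(t)=\frac{(\mu+\nu)^{3/2}}{2\pi}\,J\Big(\frac{8-5t}{10-4t}\Big),\qquad J(r)=\int_0^\infty\Big[1+q^2-\sqrt{(1+q^2)^2-r^2}\Big]dq .$$
The function $J$ is analytic on $(0,1)$, and $J'(r)=r\int_0^\infty[(1+q^2)^2-r^2]^{-1/2}dq$ diverges logarithmically at $r=1$. No algebraic function does this. ∎

## 3. Vertex models: from Potts spins to a ferromagnetic chain

From now on $b$ is small and
$$\sqrt{2a}=1+\delta,\qquad \delta=-\theta b+\lambda b^{3/2},$$
with $\lambda$ in a fixed bounded interval. The positive constants $C,c$ do not depend on $b$.

### 3.1 The transfer matrix

Place the sites at $(j,i)$ with $j+i$ even, and take the strip $0\le j\le L$. The slanted bonds between two consecutive rows form a zigzag. Along it, let $u_j\in\{0,+,-\}$ be the colour in column $j$ minus the colour in column $j-1$, modulo 3. Then $\tau_j=u_j+u_{j+1}\pmod 3$ is the difference across a horizontal bond. This bond lies in the even row when $j$ is odd.

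Keep the colour constant on each boundary column, and require $u_1,u_L\neq0$. The Boltzmann weight is the product over zigzags of
$$\mathrm{wt}(u)=b^{\#\{u_j=0\}}\;y^{\#\{u_j=u_{j+1}=0\}}\;a^{\#\{\tau_j=0\}/2}.$$

On $(\mathbb C^2)^{\otimes L}$, let $Q_{jk}$ be the singlet projector of the spins $j,k$. Write
$$Q_j=Q_{j,j+1},\quad P_j=1-Q_j,\quad H=\sum_jQ_j,\quad \Pi=\prod_{j\text{ odd}}P_j,\quad \Pi'=\prod_{j\text{ even}}P_j,$$
and $H[\psi]=\langle\psi,H\psi\rangle$.

Represent $\tau_j=0,+,-$ by $(|{+-}\rangle+|{-+}\rangle)/\sqrt2$, $|{--}\rangle$, $|{++}\rangle$ respectively. An unpaired end spin carries $u_1$ or $u_L$. Even rows then form an orthonormal basis of $\operatorname{Ran}\Pi$, and odd rows form one of $\operatorname{Ran}\Pi'$. Define
$$T_L=\sum_u\mathrm{wt}(u)\,|\text{odd row}\rangle\langle\text{even row}|,\qquad \Lambda_L=\|T_L\| .$$
We have $\Lambda_0=\Lambda_1=1$, and $\Lambda_L\ge1$ because $u\equiv+$ has weight 1. Shifting the strip by one column replaces $T_L$ by its adjoint.

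Write $a^{1/2}=2^{-1/2}(1+\delta)$ and expand in $\delta$. The factors $2^{-1/2}$ are exactly those produced by projecting $|{+-}\rangle$ onto the triplet. A pair $(\pm,0)$ or $(0,\pm)$ is therefore represented by $|{\mp\mp}\rangle$, and a pair $(0,0)$ by $|{+-}\rangle$.

Mark a pair $(j,j+1)$ if it contains a zero or carries a factor $\delta$. Runs of marked pairs cover disjoint intervals $X$, which we call clusters. Hence
$$T_L=\Pi'W_L\Pi,\qquad W_L=\sum_{\{X_i\}\text{ disjoint}}\ \prod_iw_{X_i}, \tag{3}$$
where $w_X$ acts on $X$ and depends only on its length and parity.

A run of $m$ zeros weighs $b(b+t)^{m-1}$. The operator $w_X$ has at most $6^{|X|}$ terms. A term made of $d$ runs or factors $\delta$ weighs at most $(Cb)^d(b+t)^{\max(0,|X|-3d)}$. So, for any prescribed constant $C_0$, a small enough $t_0$ gives
$$w_X=bv_X+\lambda b^{3/2}U_X+O(b^2C_0^{-|X|}),\qquad \|v_X\|\le C\,C_0^{-|X|}. \tag{4}$$
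For $|X|=2$, $U_X$ projects onto antiparallel spins and $v_X=-\theta U_X$. For $|X|=m+2\geq3$, $U_X=0$ and $v_X$ is a single run of $m$ zeros with weight $t^{m-1}$. We take $C_0$ larger than all the absolute constants raised to the power $|X|$ below.

Put $V=\sum_Xv_X$ and $U=\sum_XU_X$. In a box of length $\ell=O(b^{-1/2})$, (3) and (4) give, in norm,
$$W_\ell=1+bV+\lambda b^{3/2}U+\tfrac12b^2V^2+O(b^{3/2}). \tag{5}$$

### 3.2 Cutting the strip

Delete from $T_{L+L'}$ the clusters containing both $L$ and $L+1$. What remains is the tensor product of the two shorter transfer matrices, multiplied on one side by $P_L$. Its entries are nonnegative and at most $(1-|\delta|)^{-1}$ times those of $T_{L+L'}$. Therefore
$$\Lambda_{L+L'}\ge(1-|\delta|)\,|\langle\chi,(T_L\otimes T_{L'})\psi\rangle| \tag{6}$$
for unit vectors $\chi,\psi$ fixed by $P_L$. The same holds with several cuts. Since $P_L$ retains at least half the squared norm of a product vector, we also obtain $\Lambda_{L+L'}\ge\Lambda_L\Lambda_{L'}/2$.

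In particular $\Lambda_{L-1}\le2\Lambda_L$. So the deleted terms containing a given cluster $X$ have total norm at most $2^{|X|}\|w_X\|\Lambda_L\Lambda_{L'}$. Thus $\Lambda_{L+L'}\le e^{Cb}\Lambda_L\Lambda_{L'}$, and
$$p:=\lim_{L\to\infty}\frac{\ln\Lambda_L}{L}=\frac f2,\qquad 0\le p\le Cb,\qquad -Cb\le\ln\Lambda_L-pL\le\ln2 . \tag{7}$$

## 4. The classical limit: five competing states

### 4.1 The energy on the sphere

Let $|n\rangle=\alpha|+\rangle+\beta|-\rangle$ point along $n=(s\cos\varphi,s\sin\varphi,z)$, so that $s=2|\alpha\beta|$. Put $\Phi=\bar\alpha\beta^2+\bar\beta\alpha^2$.

In the product state, each end of a run of zeros contributes $\Phi$ or $\bar\Phi$. Each interior pair contributes $\alpha\beta$ or its conjugate. The conjugations alternate along the run. A run of length $m$ thus gives $|\Phi|^2|\alpha\beta|^{m-1}$ for odd $m$. For even $m$ it gives $\operatorname{Re}(\Phi^2\bar\alpha\bar\beta)|\alpha\beta|^{m-2}$, after averaging over the two parities. Here
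$$|\Phi|^2=\frac{s^2+s^3\cos3\varphi}4,\qquad \operatorname{Re}(\Phi^2\bar\alpha\bar\beta)=\frac{s^3\cos3\varphi+s^4}8 .$$
The mean of $U$ per spin is $s^2/2$. Summing over $m$, the mean of $V$ per spin is
$$e(n)=-s^2\Big[\frac1{2-t}-\frac{2+(2+t)s\cos3\varphi+ts^2}{8-2t^2s^2}\Big]. \tag{8}$$

The second fraction is at most $(1+s)/(4-2ts)$, which increases to $1/(2-t)$ at $s=1$. Hence $e\le-cz^2(1-z^2)$. The zeros of $e$ are the two poles and the three equatorial points with $\cos3\varphi=1$. All five are nondegenerate.

Near a zero $n_0$, write $|n\rangle\propto|n_0\rangle+\zeta|n_0^\perp\rangle$. With a suitable phase,
$$e=-A|\zeta|^2+B\operatorname{Re}\zeta^2+O(|\zeta|^3). \tag{9}$$
At the poles $A>0$ and $B=0$. At the equatorial point $\varphi=0$ we have $e\simeq-(\mu z^2+\nu\varphi^2)/4$. So $A-B=\mu$ and $A+B=\nu$ at all three equatorial points.

### 4.2 Local sums and their classical values

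On $\ell$ spins, write the total spin as $\ell/2-k$. Factoring a transposition into adjacent ones gives
$$Q_{jj'}\le4|j-j'|\sum_{j\le i<j'}Q_i. \tag{10}$$
Since $\sum_{j<j'}Q_{jj'}=k(\ell-k+1)/2$, it follows, as in [10], that
$$k\le C\ell^2H. \tag{11}$$

Let $E_{k,n}$ project onto total spin $\ell/2-k$ with maximal component along $n$. With $dn$ the uniform probability measure, define
$$d\omega_\psi(n)=\sum_k(\ell-2k+1)\,\|E_{k,n}\psi\|^2\,dn .$$
This measure has mass $\|\psi\|^2$. The vector $\psi$ may have an auxiliary tensor factor.

**Lemma 1.** *Let $v$ act on $r$ consecutive spins, with $\|v\|\le1$ and product-state mean $v(n)$. Let $O$ be either the sum of its even translates in the box, or $\ell/2$ times its average over all permutations of the spins. Then, with an absolute constant $C$,*
$$\Big|\langle\psi,O\psi\rangle-\frac\ell2\int v(n)\,d\omega_\psi\Big|\le C^r\big(\|\psi\|^2+\ell^2H[\psi]\big).$$

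*Proof.* We may assume $\|\psi\|=1$ and $r\le\ell/4$.

For permutation-invariant observables, the sector $k$ is equivalent to $k$ singlets tensored with a symmetric state of $\ell-2k$ spins. A random $r$-tuple meets a singlet with probability at most $2kr/\ell$. By [9], the $r$-spin marginal of a symmetric state of $N$ spins is within $8r/N$, in trace norm, of the mixture of product states given by its Husimi measure. These Husimi measures add up to $\omega_\psi$. With (11), this proves the second case.

It remains to compare the two choices of $O$. Let $(j_1,\dots,j_r)$ be the support of a random translate. Choose distinct random sites $p_1,\dots,p_r$ outside it. Let $\pi_i$ be conjugation by the transposition $(j_i\,p_i)$, and expand
$$v=\prod_i\big[\pi_i+(1-\pi_i)\big]v .$$
We estimate the mean of each term, multiplied by $\ell/2$.

*No factor $1-\pi_i$.* This term gives the permutation average, up to $O(r^2)$.

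*One factor.* Let $g(j)$ be the mean expectation of $v$ over tuples whose $i$-th entry is $j$. Up to $O(r^2)$, the term is $\ell/2$ times the difference between the means of $g$ on one parity class and on all sites. Since $|g(j+1)-g(j)|\le4\|Q_j\psi\|$, it is at most $C(r^2+\sqrt{\ell H[\psi]})$.

*At least two factors, with indices $i,i'$.* The resulting operator $G$ anticommutes with both transpositions. With $Q=Q_{j_ip_i}$ and $Q'=Q_{j_{i'}p_{i'}}$, this gives
$$G=QGQ'+Q'GQ+QQ'G+GQQ'.$$
By (10), the first two terms have expectation at most $C^r\ell H[\psi]$.

For the other two, apply (10) to $Q'$ on the chain with $j_i,p_i$ deleted. All the resulting projectors commute with $Q$. On average, the ordinary bonds contribute to $QQ'$ at most
$$C\ell^{-1}\sum_hQ_h\Big(\sum_{j<p}Q_{jp}\Big)Q_h\le CkH .$$
The bonds that skip a deleted site contribute at most $CH$. So the mean of $QQ'$ is at most $C(k+1)H$.

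The operator $G$ acts on $2r$ spins, so it changes $k$ by at most $2r$. Therefore
$$|\langle\psi,QQ'G\psi\rangle|\le C^r\,\|QQ'(k+1)^{-1/2}\psi\|\;\|(k+1)^{1/2}\psi\| .$$
The mean of the right side is at most $C^r\sqrt{H[\psi](1+\ell^2H[\psi])}$. The last term is treated in the same way. Multiplying by $\ell$ completes the proof. ∎

### 4.3 An a priori bound

**Lemma 2.** *Let $\psi\in\operatorname{Ran}\Pi$ be a unit vector, $\psi'=\Pi'\psi$ and $\varepsilon=\|\psi-\psi'\|$. Then $H[\psi']\le2\varepsilon^2$. If $\ell\le Rb^{-1/2}$, then, with constants depending on $R$,*
$$\|T_\ell\psi\|^2\le1+Cb-c\Big(\varepsilon^2+b\ell\int|e|\,d\omega_{\psi'}\Big). \tag{12}$$

*Proof.* The first assertion follows the argument of [8]. Let $\Pi'_j$ be the product of the even projectors of index at most $j$. For odd $j$ we have $Q_j\Pi'_{j-3}\psi=0$, so $\|Q_j\psi'\|\le\|(\Pi'_{j+1}-\Pi'_{j-3})\psi\|$. The successive differences are orthogonal, so these squares sum to at most $2\varepsilon^2$. For even $j$, $Q_j\psi'=0$.

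By (5) and $\|bV\|\le C\sqrt b$,
$$\|T_\ell\psi\|^2\le1-\varepsilon^2/2+2b\operatorname{Re}\langle\psi',V\psi'\rangle+Cb .$$
Apply Lemma 1 on sub-boxes of length about $\eta b^{-1/2}$, with $\eta$ a small constant, and use $e\le0$. This gives $\|T_\ell\psi\|^2\le1-\varepsilon^2/4+Cb$. Applying it on the whole box gives instead
$$\|T_\ell\psi\|^2\le1+C\varepsilon^2-2b\ell\int|e|\,d\omega_{\psi'}+Cb .$$
A convex combination of the two bounds is (12). ∎

For even $\ell\asymp b^{-1/2}$, let $m\in[-1,1]$ be the mean spin of an even row, and let $\varrho$ be its fraction of bonds with $\tau_j=0$. Let $Y$ be one of
$$\ell m^2(1-m^2),\qquad \pm\ell\big(\varrho-\tfrac12(1-m^2)\big). \tag{13}$$
Powers of $m$ are permutation averages up to $O(1/\ell)$. Replacing $\psi$ by $\psi'$ changes the mean of $Y$ by $O(\ell\varepsilon)$. Lemma 1 therefore gives
$$\langle\psi,Y\psi\rangle\le C\Big(1+\ell^2\varepsilon^2+\ell\int|e|\,d\omega_{\psi'}\Big).$$
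By (12), $T_\ell^*T_\ell\le1+Cb-2c_1bY\le e^{Cb-2c_1bY}$ on $\operatorname{Ran}\Pi$, for some $c_1>0$. Hence
$$\|T_\ell\,e^{c_1bY}\|\le e^{Cb}. \tag{14}$$

## 5. Spin waves: the origin of the elliptic integral

### 5.1 The continuum limit in a box

Let $\ell$ be even, with $\ell\sqrt b\to R$. Fix a zero $n_0$ of $e$, and let $s_0\in\{0,1\}$ be its value of $s$. Put $c_j=|n_0\rangle\langle n_0^\perp|_j$, $N_j=c_j^*c_j$ and $N=\sum_jN_j$.

Identify an $N$-magnon vector isometrically with a step function of mesh $R/\ell$ on the simplex $0<x_1<\dots<x_N<R$. The direct sum of these $L^2$ spaces is the bosonic Fock space, with annihilation operators $c(x)$.

A *test vector* $F$ has finitely many components, each smooth and symmetric on $[0,R]^N$. Sampling each magnon at the midpoint of its odd pair gives a vector $F_b\in\operatorname{Ran}\Pi$. Using the even pairs gives $F'_b\in\operatorname{Ran}\Pi'$.

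**Lemma 3.** *Let $\psi_b\in\operatorname{Ran}\Pi$ and $\chi_b\in\operatorname{Ran}\Pi'$ be bounded, with $\|\psi_b-\chi_b\|^2=O(b)$. Along a subsequence, both converge strongly in each $N$-sector to a vector $\Psi$ with $\|\nabla\Psi\|<\infty$. For every test vector,*
$$b^{-1}\big[\langle F_b,\psi_b-T_\ell^*\chi_b\rangle+\langle F'_b,\chi_b-T_\ell\psi_b\rangle\big]\longrightarrow2\,\mathfrak h(F,\Psi), \tag{15}$$
*where*
$$\begin{aligned}\mathfrak h(F,\Psi)={}&\tfrac12\langle\nabla F,\nabla\Psi\rangle+A\langle F,N\Psi\rangle-\big(e_0+\tfrac12\lambda Rs_0^2\big)\langle F,\Psi\rangle\\&-\frac B2\int_0^R\big[\langle F,c(x)^2\Psi\rangle+\langle c(x)^2F,\Psi\rangle\big]dx .\end{aligned}$$
*The real constant $e_0$ does not depend on $R$.*

*Proof.* Put $g=\Pi'\psi_b$. By Lemma 2, $H[g]=O(\ell^{-2})$. In each sector $H$ is the discrete Dirichlet form of the simplex. The Rellich and trace theorems, applied to piecewise linear interpolations, give a subsequence along which $g$ and its traces on the faces converge strongly. Lower semicontinuity gives $\|\nabla\Psi\|<\infty$.

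*The kinetic term.* With $W_\ell$ replaced by 1, the left side of (15) is $b^{-1}\langle F_b-F'_b,\psi_b-\chi_b\rangle$. If $j_i$ is the position of the $i$-th magnon, then
$$b^{-1/2}(F_b-F_b')=\sum_i(-1)^{j_i+1}\partial_iF+o(1).$$
The vector $\psi_b$ is constant on odd pairs, and $\chi_b$ is constant on even pairs. Summation by parts against functions supported inside the simplex shows that the bounded sequence $b^{-1/2}(-1)^{j_i+1}(\psi_b-\chi_b)$ tends weakly to $\partial_i\Psi$. The limit is therefore $\langle\nabla F,\nabla\Psi\rangle$.

*The perturbation.* Expand each $v_X$ in monomials $c_S^*c_{S'}$, where $S,S'\subset X$ and $c_S=\prod_{j\in S}c_j$. The bounds below are polynomial in the magnon number, so (4) permits summation over $|X|$. Clusters longer than $\ell/8$ are negligible.

On vectors with boundedly many magnons, the sum of the translates of a nonconstant monomial has norm $O(\sqrt\ell)$, by the Cauchy–Schwarz inequality. Since $e(n_0)=0$, we get $\|V^*F'_b\|=O(\sqrt\ell)$. Similarly $\|(U-\ell s_0^2/2)F'_b\|=O(\sqrt\ell)$. Thus (5) gives
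$$b^{-1}\langle F'_b,(W_\ell-1)\psi_b\rangle=\langle F'_b,Vg\rangle+\tfrac12\lambda Rs_0^2\langle F,\Psi\rangle+o(1).$$

Restrict $g$ to $N\le M$, and let $\Sigma_d$ be the largest value of $\sum_j\|c_{S+j}g\|^2$ with $|S|=d$. Move an extreme point of $S+j$ outwards by $1,\dots,D$ steps, on a side where there is room, and average. By (10),
$$\Sigma_d\le CM\big(\Sigma_{d-1}/D+D\,H[g]\big)\qquad(d\ge2,\ D\le\ell/4).$$
We have $\Sigma_0=O(\ell)$ and $\Sigma_1=O(1)$. Taking $D\asymp\ell$ gives $\Sigma_2=O(\ell^{-1})$. Taking $D\asymp\sqrt\ell$ gives $\Sigma_d=O(\ell^{-3/2})$ for $d\ge3$. The same argument gives $\|c_jg\|^2=O(\ell^{-1})$ for each $j$. All these bounds hold for $F'_b$ as well.

We now sort the monomials by their degree $|S|+|S'|$.

- *Degree at least three.* These contributions vanish in the limit, by the Cauchy–Schwarz inequality.
- *Degree zero.* The bulk term vanishes. The ends leave a constant independent of $R$, whose real part we call $e_0$.
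- *Degree one.* The coefficients are 2-periodic up to summable boundary corrections, and their mean is zero because $\nabla e(n_0)=0$. The boundary corrections vanish in the limit. In the bulk use
$$c_j-c_{j+1}=(c_j-c_{j+1})Q_j+N_{j+1}c_j-N_jc_{j+1}$$
and its adjoint. The first term contributes $O(\sqrt{\ell H[g]})\to0$, and the others have degree three.
- *Degree two.* Convergence of the functions and their traces gives multiples of $\int c^*c$, $\int c^2$ and $\int c^{*2}$. The summed coefficients are the Taylor coefficients in (9).

The term containing $W_\ell^*$ is treated identically, since $e$ is real. ∎

### 5.2 The free energy

Expand in the Neumann modes $q_i=\pi i/R$, $i\ge0$. The form $\mathfrak h$ is then a constant plus a sum of independent oscillators, with ground energies
$$-\tfrac12\Big[\tfrac12q_i^2+A-\sqrt{(\tfrac12q_i^2+A)^2-B^2}\Big].$$
Dirichlet conditions give the same sum without $i=0$. The summand is monotone in $q_i$. So for either boundary condition, uniformly in $R$,
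$$\inf\mathfrak h=\begin{cases}O(1)&\text{at a pole},\\ -\tfrac12R(\lambda+\gamma)+O(1)&\text{on the equator}.\end{cases} \tag{16}$$

**Proposition.** *As $b\to0$, $\ p/b^{3/2}\to\max\{0,(\lambda+\gamma)/2\}$.*

*Proof of the upper bound.* Let $\psi_b,\chi_b$ be unit top singular vectors of $T_\ell$. Since $\Lambda_\ell\ge1$, (5), (11) and (12) give
$$\Lambda_\ell-1=O(b),\quad \|\psi_b-\chi_b\|^2=O(b),\quad \langle\psi_b',k\psi_b'\rangle=O(1),\quad \ell\int|e|\,d\omega_{\psi'_b}=O(1).$$
So at least half the mass of $\omega_{\psi_b'}$ comes from pairs $(k,n)$ with $k\le C$ and $n$ within $C/\sqrt\ell$ of a zero of $e$. These pairs have total measure $O(1)$ for $(\ell-2k+1)\,dn$. Hence $\|E_{k,n}\psi'_b\|\ge c$ for one of them.

Let $n_0$ be the zero near $n$, and pass to a subsequence on which it is constant. A unit vector in the range of $E_{k,n}$ has mean magnon number $\ell/2-(\ell/2-k)\,n\cdot n_0\le C$. The limit $\Psi$ in Lemma 3 is therefore nonzero.

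Pass to a further subsequence with $(1-\Lambda_\ell)/b\to\mathcal E$. Then (15) says $\mathfrak h(F,\Psi)=\mathcal E\langle F,\Psi\rangle$. By density, we may take for $F$ the vector $\Psi$ multiplied by the square of a Lipschitz cutoff in $N/M$.

The pair term is bounded by a constant times the kinetic form plus $N+1$. To see this, use $|\langle c^2\rangle|\le\langle c^*c\rangle+\langle c^*c\rangle^{1/2}$ in each mode, together with $\sum_i(1+q_i^2)^{-1}<\infty$. The localization error is thus $O(1/M)$, and letting $M\to\infty$ gives $\mathcal E\ge\inf\mathfrak h$.

By (7), $p\ell\le\ln\Lambda_\ell+Cb$ with $C$ independent of $R$. Now use (16), and let $b\to0$ and then $R\to\infty$.

*Proof of the lower bound.* We know that $p\ge0$. On the equator, choose a unit test vector $F$, supported away from $0$ and $R$, whose energy is within 1 of the Dirichlet infimum. Lemma 3 with $\psi_b=F_b$ and $\chi_b=F'_b$ gives
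$$\frac{|\langle F'_b,T_\ell F_b\rangle|}{\|F_b\|\,\|F'_b\|}\ge1-b\,\mathfrak h(F,F)+o(b).$$
The end spins of both vectors are in the state $n_0$, so (6) applies to their tensor powers. Hence $p\ell\ge-b\,\mathfrak h(F,F)-Cb+o(b)$. Again use (16). ∎

Since $f=2p$ is convex in $\ln a$, the Proposition implies
$$\rho_\pm\to0\ \text{ for }\lambda<-\gamma,\qquad \rho_\pm\to\tfrac12\ \text{ for }\lambda>-\gamma . \tag{17}$$

## 6. Phase coexistence

It remains to show that the change in (17) is a true jump at fixed $b$. Put $\kappa=b^{11/20}$. What matters is that $\kappa$ is much smaller than $\sqrt b$, the cost per row of an intermediate magnetization in (14).

### 6.1 The boundary free energy

**Lemma 4.** *$\Delta:=\sup_L(\ln\Lambda_L-pL)\le C\kappa$.*

*Proof.* By (7), $\Delta$ is finite. Choose $L$ attaining it to within $b$, and put $M=\lfloor b^{-3/10}\rfloor$. If $L\le2M+1$, then $\Delta\le CbM$ and we are done.

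Otherwise call the last $2M+1$ spins the tail, and let $L_0=L-2M-1$. Put $\tilde T=\Pi'W_{L_0}\Pi$ on all $L$ spins. Summing over the rightmost cluster gives $\|T_L-\tilde T\|\le CbM\,e^{pL+\Delta}$. Consequently
$$\tilde\Lambda:=\|\tilde T\|\ge(1-CbM)\,e^{pL+\Delta}\ge(1-CbM)\,\Lambda_{L_0}.$$

Let $\psi,\chi$ be unit top singular vectors of $\tilde T$. By the last inequality, the projectors of $\Pi'$ inside the tail remove at most $CbM$ from $\|\psi\|^2$. Since $bM^3\to0$, the first part of Lemma 2 and (11) show that $\psi$ is, up to $o(1)$, symmetric in the tail spins. The same holds for $\chi$.

Number the tail spins $1,\dots,2M+1$. For a direction $n$, let $N_i$ project spin $i$ onto $n^\perp$, with $N_{2M+2}=0$. Set $g_0=0$, let $g_1=b,\dots,g_M=1/b$ be a geometric progression, and set $g_i=\infty$ for $i>M$. Define
$$D=\exp\Big(-\sum_ig_i(N_i+N_{i+1})\Big),$$
summing over the pairs with the parity of $\Pi$. Define $D'$ with the other parity. Then $D$ commutes with $\Pi$, and $D'$ commutes with $\Pi'$.

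Let $\Theta_n$ project the last $M$ spins onto $n$. The inequality $|e^{-x}-e^{-x'}|\le|\ln(x/x')|$ gives
$$|D-D'|\le CM^{-1}\ln(1/b)\,\Theta_n .$$
The singular vector equations now yield
$$\begin{aligned}\tilde\Lambda\big(\|D\psi\|^2+\|D'\chi\|^2\big)-2\operatorname{Re}\langle D'\chi,\tilde TD\psi\rangle&=\operatorname{Re}\langle\chi,T_{L_0}\otimes(D-D')^2\,\psi\rangle\\&\le C\kappa\tilde\Lambda\,\|\Theta_n\psi\|\,\|\Theta_n\chi\| .\end{aligned}$$

Average over $n$. The integral of $|n\rangle\langle n|^{\otimes d}$ is the symmetric projector divided by $d+1$. So the right side has mean at most $C\kappa\tilde\Lambda/M$, while $\|D\psi\|^2$ has mean at least $c/M$. For some $n$, the normalizations $\psi_1,\chi_1$ of $D\psi,D'\chi$ therefore satisfy
$$|\langle\chi_1,T_L\psi_1\rangle|\ge(1-C\kappa)\,e^{pL+\Delta}.$$
Both vectors end with a spin in the state $n$. Tensor them with their mirror images and apply (6). This gives $\Delta\ge\ln\Lambda_{2L}-2pL\ge2\Delta-C\kappa$. ∎

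### 6.2 A Peierls estimate

Let $\ell\sim b^{-1/2}$ be a multiple of 8, let $L$ be even, and put $\xi=b^{3/10}$. A *block* is an interval of $\ell$ spins beginning at an odd spin. Take $d$ disjoint blocks, and assign to each either $\pm\ell m$ or one of the observables (13). Let $\mathcal M$ and $\mathcal Y$ be the sums of the two kinds. We claim that
$$\big\|e^{\xi\mathcal M}\,T_L^*T_L\,e^{-\xi\mathcal M}e^{c_1b\mathcal Y}\big\|\le\Lambda_L^2\,e^{Cd\kappa}. \tag{18}$$

The operator $\mathcal M$ commutes with every $P_j$ except those at the ends of the blocks. These occur in the middle of $T_L^*T_L$, and after conjugation each has norm $1+O(\xi^2)$.

Remove them, and expand each of the two remaining factors in the clusters that cross the ends of blocks. If there is no such cluster, the factor is a tensor product. A gap $I$ between blocks then contributes at most $e^{p|I|+\Delta}$. A block contributes at most $e^{Cb}+C\xi b\ell\le e^{C\kappa}$, by (12) and (14).

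A block touched by a crossing cluster contributes at most 2, and a shortened gap obeys the same bound as before. By (4), summing over crossing clusters costs a factor $e^{Cdb}$. Lemma 4 and (7) now give (18).

A nonnegative top eigenvector of $T_L^*T_L$ defines a Gibbs state of the strip, whose even rows $\tau^i$ form a stationary Markov chain. Choose $d_i$ blocks in row $i$, and multiply the bounds (18):
$$\mathbb E\exp\sum_i\Big[\xi\big(\mathcal M_i(\tau^{i+1})-\mathcal M_i(\tau^i)\big)+c_1b\,\mathcal Y_i(\tau^i)\Big]\le e^{C\kappa\sum_id_i}. \tag{19}$$
Average over even horizontal translations and take a subsequential limit $L\to\infty$. We obtain a periodic Gibbs state of the plane that satisfies (19).

Fix $\eta\in(0,1/4)$ and put $h=\lfloor1/\kappa\rfloor$. A *cell* is a block followed through $h+1$ consecutive even rows. Place cells on a grid with steps $\ell/4$ and $h$. Call a cell *good*, with label $z\in\{0,\pm1\}$, if $|m-z|\le\eta$ in all its rows. Adjacent good cells have the same label, because they share either a row or three quarters of their spins.

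A bad cell has one of two properties.

- In some row, $m$ differs from its initial value by more than $\eta/3$. For one of $2h$ choices of row and sign, the exponent in (19) is then at least $\xi\ell\eta/3\asymp b^{-1/5}$.
- In every row, $m$ is at distance at least $\eta/3$ from $\{0,\pm1\}$. The first observable in (13) then gives an exponent of at least $c_\eta b\ell h\asymp b^{-1/20}$.

Each cell costs only $e^{C\kappa h}\le e^C$ on the right of (19). Among any collection of cells, at least a quarter use equal or disjoint blocks. By Markov's inequality, $d$ given cells are therefore all bad with probability at most $\exp(-c_\eta d\,b^{-1/20})$.

By the Peierls argument there is almost surely a unique infinite cluster of good cells. Any given cell belongs to it with probability $1-o(1)$. Denote its label by $z^*$.

### 6.3 The latent heat

Jensen's inequality in (19), for a single block, gives
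$$\mathbb E\varrho=\tfrac12\mathbb E(1-m^2)+O(b^{1/20}).$$
Also $\varrho\le1-|m|$ in every configuration. Hence, for small $b$,
$$\mathbb E[\varrho;\,z^*\ne0]=O(\eta),\qquad \mathbb E[\varrho;\,z^*=0]=\tfrac12\mathbb P(z^*=0)+O(\eta). \tag{20}$$

The same holds on odd rows. The Jensen bound follows there by exchanging $T_L$ and $T_L^*$. The values of $m$ on adjacent rows differ by at most $C(1+n_{\rm z})/\ell$, where $n_{\rm z}$ counts the zeros between them. Finally, zeros have density $O(b)$. Indeed, $f\ge0$ is convex in $\ln b$ at fixed $a,y$, and the cluster bound still gives $f\le Cb$ when $b$ is doubled.

One of the events $z^*=0$ and $z^*\neq0$ has probability at least $1/2$. Both are invariant under the grid translations, so conditioning gives a periodic Gibbs state [13]. By (20), for all small $b$ and every $\lambda\in[-\gamma-1,-\gamma+1]$,
$$\rho_-\le C\eta\qquad\text{or}\qquad\rho_+\ge\tfrac12-C\eta .$$

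Take $\eta$ small. The first alternative then holds below $a_c$, and the second above it. By one-sided continuity, $\rho_-(a_c)\le C\eta$ and $\rho_+(a_c)\ge\frac12-C\eta$.

By (17), $\rho_+(a_c)\le\frac12+o(1)$, and the value of $\lambda$ at $a_c$ tends to $-\gamma$. Since $a=\frac12-\theta b+\lambda b^{3/2}+O(b^2)$ and $\eta$ is arbitrary, Theorem 1 follows. ∎

## 7. Conclusion

Near the KDP point, the first two terms of the antiferromagnetic frontier are rational and come from a classical energy on the sphere. The third is the zero-point energy of spin waves with two unequal stiffnesses, which is an elliptic integral. This term shows that the first-order set of the model in [1] has no algebraic description over the algebraic numbers, and none in terms of $\mathbf I_1,\mathbf I_2$.

Two points remain open. For the nearest-neighbour line we have not excluded an equation with transcendental coefficients; that stronger conclusion is proved only with a three-spin interaction on every face. We have also not proved that the line continues to the isotropic point, as the simulations of [6] indicate, and we make no claim about the section $x_1=x_2=x_3$ taken alone.
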